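\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Coalgebraic proof translations for calculi with trace conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-wellfounded proofs are usually certified by a trace condition: along every infinite branch, the history of some formula must have a prescribed form. Sierra Miranda, Studer and Zenger showed how to define proof translations by corecursion under the simpler local progress condition, and asked whether a similar method exists for traces.

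We give such a method. A translation step now keeps a finite record, checked one step at a time, of the traces that it copies to the output and those that it cancels against their duals. We prove that corecursion on such a step yields proofs whenever the trace condition is determined in a game-theoretic sense. Every consistent analytic condition is determined. As an application we obtain continuous cut-elimination, under any determined condition, for modal calculi with non-wellfounded formulas over $\op{K}$, $\op{K4}$, $\op{KT}$, $\op{S4}$, $\op{GL}$ and $\op{Grz}$. Conversely, both results fail for every condition that is not determined.
\end{abstract}

\section{Introduction}

A proof with infinite branches needs a criterion that excludes circular reasoning. Two kinds are in common use. A \emph{local progress condition} marks some premises and requires every infinite branch to meet infinitely many of them. This suffices for $\op{GL}$ \cite{Sham} and $\op{Grz}$ \cite{SavSham}. A \emph{trace condition} follows individual formulas along a branch and requires one of them to behave well. This is the standard criterion for the modal $\mu$-calculus \cite{NW} and for inductive definitions \cite{BroSim}.

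Sierra Miranda, Studer and Zenger \cite{SSZ} proved that, between local progress calculi, a correct translation of one finite fragment extends by corecursion to a translation of whole proofs. They left the case of trace conditions open. Later work showed that a rule is eliminable in a local progress calculus exactly when it is locally admissible \cite{HSS}, and applied the method to further provability logics \cite{SSbi}. Sierra Miranda and Studer adapted it to the master modality and asked again about more complex branch conditions \cite{SSmaster}. Kori \cite{Kori} characterised the global trace condition through recursive coalgebras and ordinal annotations, with soundness as the aim.

Cut-elimination is known for many particular calculi with traces. These include linear logics with fixed points \cite{FS,BDS,Saurin}, their extensions by families of exponentials \cite{BSsuper}, and the modal $\mu$-calculus and its alternation-free fragment \cite{ALM,BSmodal,AK}. Curzi and Leigh \cite{CL} give a reducibility argument for $\mu\op{MALL}$ that is designed to carry over to other fixed point logics. In all these results the trace condition is the one generated by least and greatest fixed points.

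Our main result, Theorem~\ref{th:main}, extends the theorem of \cite{SSZ} to trace conditions. The difficulty is that a translation may delete the very trace that certifies a branch, as happens when the trace belongs to a cut formula. We allow such deletions, provided that the translation step records each deleted trace as one side of a dialogue whose other side has the dual history. The requirements on the step are local and mention no infinite branch. A trace condition is now any prefix-independent set $W$ of infinite words, and the theorem assumes only that $W$ is \emph{determined}. This holds whenever $W$ is analytic and disjoint from its dual, so $W$ need not be a parity condition or even $\omega$-regular. The theorem of \cite{SSZ} is the case in which records are never used.

We apply the theorem to a family of modal calculi whose formulas may be non-wellfounded and countably branching, and in which traces and local progress may be combined. One translation step eliminates cut in all of them (Theorem~\ref{th:cut}). We then show that the hypothesis is exact: the translation theorem for $W$, cut-elimination for $W$, and determinacy of $W$ are equivalent (Theorem~\ref{th:exact}). To our knowledge, neither a translation theorem nor a cut-elimination theorem for non-wellfounded proofs was known for this range of conditions.

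Several ingredients come from earlier work. Our dialogues are a variant of Coquand's interaction sequences \cite{Coq95}. He extracts an infinite view from an infinite interaction by induction on the depth of a formula (see also \cite{Coq26}); our Lemma~\ref{lm:dialogue} uses determinacy in a setting where there is no depth. Abstract machines for such interactions are studied in \cite{CH}, and winning conditions for fixed points in game semantics in \cite{Clair}. Searching for a bad branch in the part of a proof visited by an infinite reduction is the strategy of \cite{FS,BDS}. The repetition rule is due to Mints \cite{Mints}. A connection between cut-elimination and determinacy is known for well-founded proofs with infinite quantifier strings, through work of Takeuti \cite{Takeuti} and Aguilera \cite{Aguilera}.

We work in $\op{ZFC}$. Section~2 sets up corecursion and proves the lemma on dialogues. Section~3 contains the translation theorem. Section~4 proves cut-elimination and the converse.

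\section{Corecursion and dialogues}

\subsection{Basic definitions}

An \emph{alphabet} is a countable set $\Sigma$ with an involution $a\mapsto\overline a$. We extend the involution letter by letter to finite and infinite words, and then to sets of words, and call $\overline w$ the \emph{dual} of $w$. The empty word is $\epsilon$. A \emph{condition} is a set $W\subseteq\Sigma^\omega$ such that $uw\in W$ iff $w\in W$, for all $u\in\Sigma^*$ and $w\in\Sigma^\omega$. It is \emph{consistent} if $W\cap\overline W=\varnothing$. The space $\Sigma^\omega$ carries the product of the discrete topologies.

Trees are rooted and countably branching, and paths lead away from the root. A tree is \emph{well-founded} if it has no infinite branch.

\subsection{Endofunctor}

We use the functor of \cite{SSZ}, with well-founded trees in place of finite ones.

\begin{definition}
Fix a set $A$ of labels. A \emph{fragment} is a well-founded tree in which some leaves other than the root are \emph{open} and all remaining nodes have labels in $A$. Let $\T(X)$ be the set of pairs $(\iota,\mu)$, where $\iota$ is a fragment and $\mu$ maps its open leaves to $X$. On functions, $\T(f)(\iota,\mu)=(\iota,f\circ\mu)$.
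\end{definition}

For every coalgebra $\alpha:X\to\T(X)$ there is a unique map $\alpha^\infty$ from $X$ to $A$-labelled trees with the following property: if $\alpha(x)=(\iota,\mu)$, then $\alpha^\infty(x)$ is $\iota$ with each open leaf $w$ replaced by $\alpha^\infty(\mu(w))$. Indeed, open leaves have positive depth, so this equation fixes the nodes and labels of depth $n$ by induction on $n$. We say that $\alpha^\infty$ is defined by \emph{corecursion}. As fragments are well-founded, an infinite branch of $\alpha^\infty(x)$ crosses infinitely many of them.

\subsection{Determined conditions}

\begin{definition}
An \emph{arena} is a tree whose edges are labelled by finite words. The \emph{word} of a path with successive labels $u_1,u_2,\dots$ is $u_1\overline{u_2}\,u_3\overline{u_4}\cdots$. Player~0 moves at vertices of even depth and Player~1 at the others. A \emph{play} is a maximal path from the root. Its word is the word of the play \emph{for Player~0}, and the dual is the word \emph{for Player~1}.

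Let $W$ be a condition. A player \emph{succeeds} in a finite play if it is the opponent's turn at the last vertex. A player succeeds in an infinite play if the word for that player belongs to $W$. A strategy \emph{blocks} if the opponent succeeds in no play that follows it. We call $W$ \emph{determined} if in every arena one of the players has a blocking strategy.
\end{definition}

We need two classical theorems. By Lusin's separation theorem, disjoint analytic subsets of a Polish space are separated by a Borel set \cite[Theorem 14.7]{Kechris}. By Martin's theorem, in every game on a countable tree with a Borel payoff one player has a winning strategy \cite{Martin}.

\begin{lemma}\label{lm:analytic}
A condition $W$ is determined if there is a Borel set $B$ with $W\subseteq B$ and $B\cap\overline W=\varnothing$. In particular, every consistent analytic condition is determined.
\end{lemma}
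\begin{proof}
Given an arena, let Player~0 win the finite plays in which Player~1 is stuck and the infinite plays whose word lies in $B$. Player~1 wins all other plays. The plays with an infinite word form a $G_\delta$ set, on which the word depends continuously on the play. So the payoff is Borel, and one player has a winning strategy. That player is never stuck. If it is Player~0, the word $w$ of an infinite play that follows the strategy lies in $B$, so $\overline w\notin W$. If it is Player~1, then $w\notin B$, so $w\notin W$. In both cases the strategy blocks. For the last claim, separate $W$ from $\overline W$ by Lusin's theorem.
\end{proof}

\begin{example}\label{ex:undetermined}
Some hypothesis beyond consistency is needed. Let $P\subseteq\N^\omega$ be the payoff for Player~0 of a Gale--Stewart game. Take $\Sigma=\N^*\times\{0,1\}$, where duality flips the second coordinate. Let $W_P$ consist of the words that end in $(x|n,i)(x|(n+1),i)\cdots$ for some $n$, some $i$ and some $x\in\N^\omega$ won by Player~$i$. This condition is consistent. In the arena $\N^*$, label a move of Player~$i$ to position $q$ by $(q,i)$. A blocking strategy is then the same as a winning strategy for $P$. So $W_P$ is not determined if $P$ is not, and such sets $P$ exist by the axiom of choice.

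If $P$ is analytic, then $W_P$ is the union of an analytic and a coanalytic set. Analytic determinacy fails in the constructible universe \cite[Chapter 33]{Jech}. Hence $\op{ZFC}$, if consistent, does not extend Lemma~\ref{lm:analytic} to such unions.
\end{example}

\subsection{Dialogues}

A dialogue describes a computation that can be suspended and later resumed any number of times. Informally, visit $s$ holds a pointer to the computation suspended at visit $s-1$, and a reply to $s$ resumes that computation.

\begin{definition}\label{df:dialogue}
A \emph{dialogue} is a finite or infinite sequence of \emph{visits} $0,1,2,\dots$. Each visit $t\geq1$ is of one of two kinds.
\begin{enumerate}
\item It is an \emph{opening}. Its \emph{parent} is then $t-1$.
\item It is a \emph{reply} to a visit $s$ with $1\leq s<t$, and carries a finite word. Its parent is then $s-1$.
\end{enumerate}
The \emph{scope} of $t$ consists of $t$ and its ancestors under the parent relation, except for $0$. We require that, if $t$ replies to $s$, then $s$ is in the scope of $t-1$.
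\end{definition}

A dialogue thus has two structures. The parent relation is a tree with root $0$. The reply relation is a forest on the nonzero visits, whose roots are the openings. If we label the edge from $s$ to a reply $t$ by the word of $t$, each tree of this forest is an arena. A \emph{reply path} is a path $s_0,s_1,\dots$ in the forest, and its \emph{even members} are $s_0,s_2,\dots$. When reply paths of even length are concatenated, so are their words.

\begin{lemma}\label{lm:dialogue}
Let $W$ be determined. Every infinite dialogue has visits $0=t_0<t_1<\cdots$, each the parent of the next, with the following property: no infinite reply path whose even members are all among the $t_k$ has its word in $W$.
\end{lemma}
\begin{proof}
In each tree of the reply forest fix a blocking strategy, and call its owner the \emph{blocker}. A nonzero visit is \emph{reached} if the path to it from the root of its tree follows this strategy. It is \emph{marked} if it is reached and the opponent of the blocker moves there. A blocker is never stuck at a reached visit. Hence
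\begin{equation}\label{eq:marked}
\text{every visit that is reached but not marked has a marked reply.}
\end{equation}

We choose the $t_k$ so that $t_1,t_2,\dots$ are marked. Suppose that $t_0,\dots,t_k$ have been chosen, and put $y=t_k+1$. All replies to $y$ have parent $t_k$. If $y$ is an opening, then it is reached and its parent is $t_k$. We take $t_{k+1}=y$ if $y$ is marked, and otherwise a marked reply to $y$, using \eqref{eq:marked}. If $y$ replies to $s$, then $s$ lies in the scope $\{t_1,\dots,t_k\}$ of $t_k$, so $s$ is marked. Then $y$ is reached but not marked, and \eqref{eq:marked} again gives $t_{k+1}$.

Now take an infinite reply path whose even members are marked. It is a tail of a play that follows the blocking strategy, and it starts with a move of the opponent. Its word is therefore a suffix of the word of that play for the opponent. The latter is not in $W$, so neither is the former.
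\end{proof}

\section{Proof translations}

We first define calculi in which local progress and traces may both occur.

\begin{definition}
A \emph{trace calculus} $\C$ consists of a condition $W$ over an alphabet $\Sigma$, a set of \emph{sequents}, and a set of \emph{rule instances}. Each sequent has a finite set of \emph{occurrences}. Each rule instance has a conclusion and a countable family of premises. For each premise it specifies
\begin{enumerate}
\item whether the premise is \emph{progressing}, and
\item a set of \emph{links} $(a,u,b)$, where $a$ is an occurrence of the conclusion, $b$ is an occurrence of the premise and $u\in\Sigma^*$.
\end{enumerate}
A \emph{path in $\C$} is a sequence $S_0,S_1,\dots$ in which each $S_{i+1}$ is a designated premise of a designated rule instance with conclusion $S_i$. A \emph{trace} along part of a path is a sequence of consecutive links, possibly empty. It \emph{spells} the concatenation of their words. An infinite path is \emph{good} if it passes through infinitely many progressing premises, or if a trace along one of its tails spells a word in $W$.

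A \emph{pre-proof} is a tree of rule instances in which the children of each node derive its premises. A \emph{proof} is a pre-proof whose infinite branches are all good.
\end{definition}

Whether a path is good depends only on its tails. The local progress calculi of \cite{SSZ} are trace calculi with no occurrences and $W=\varnothing$.

Fix trace calculi $\C_0$ and $\C_1$ with conditions $W_0\subseteq\Sigma_0^\omega$ and $W_1\subseteq\Sigma_1^\omega$. Fix also a relation $M\subseteq\Sigma_0^*\times\Sigma_1^*$ such that
\[
(u_n,u_n')\in M\text{ for all }n\quad\text{and}\quad u_0u_1\cdots\in W_0
\qquad\text{imply}\qquad u_0'u_1'\cdots\in W_1 .
\]
If the two conditions coincide, equality is such a relation.

A record states which nodes of the input have been read, and what has become of their occurrences.

\begin{definition}\label{df:record}
A \emph{record} consists of a proof $\pi$ in $\C_0$, a path $p=(S_0,S_1,\dots)$ in $\C_1$, and a dialogue over $\Sigma_0$. In addition, each visit $t$ has an ordinal $k(t)$ and a \emph{position} $(\nu(t),e(t),f_t)$. Here $\nu(t)$ is a node of $\pi$ and $e(t)$ is an index of $p$. The partial function $f_t$ sends occurrences of the sequent at $\nu(t)$ to visits or to occurrences of $S_{e(t)}$.

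Every visit $t\geq1$, with parent $s$, must stay or advance. It \emph{stays} if it has the position of $s$ and $k(t)<k(s)$. It \emph{advances} if $\nu(t)$ is a child of $\nu(s)$, if $e(s)\leq e(t)$, and if the premise leading from $\nu(s)$ to $\nu(t)$ satisfies the following.
\begin{itemize}
\item[(R1)] If it is progressing, then $p$ passes through a progressing premise on the way from $S_{e(s)}$ to $S_{e(t)}$.
\item[(R2)] Each of its links $(a,u,b)$ is visible or hidden, in the following sense.
\begin{itemize}
\item \emph{Visible}: $f_s(a)$ and $f_t(b)$ are occurrences, and a trace along $p$ from the first to the second spells some $u'$ with $(u,u')\in M$.
\item \emph{Hidden}: $f_s(a)$ and $f_t(b)$ are visits, and a reply path of even length from the first to the second has word $u$ and has all its even members in the scope of $t$.
\end{itemize}
\end{itemize}
A record \emph{extends} another if it has the same proof, prolongs the path, adds at least one visit, and leaves the data of the old visits unchanged.
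\end{definition}

\begin{definition}\label{df:step}
Let $X$ be a set of \emph{states}. Suppose that each state $x$ has a record $\op{rec}(x)$ with finite path and finite dialogue, and let $\op{seq}(x)$ be the last sequent of that path. A coalgebra $\alpha:X\to\T(X)$ is a \emph{proof translation step from $\C_0$ to $\C_1$} if the following hold whenever $\alpha(x)=(\iota,\mu)$.
\begin{itemize}
\item[(S1)] The fragment $\iota$ derives $\op{seq}(x)$ in $\C_1$ from the sequents $\op{seq}(\mu(w))$ at its open leaves $w$.
\item[(S2)] For each open leaf $w$, let $q$ be the path from the root of $\iota$ to $w$. Either $q$ passes through a progressing premise, or $\op{rec}(\mu(w))$ extends $\op{rec}(x)$ and its path is that of $\op{rec}(x)$ followed by $q$.
\end{itemize}
\end{definition}

To verify the second alternative of (S2), one only has to check Definition~\ref{df:record} for the finitely many new visits.

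\begin{theorem}\label{th:main}
Let $W_0$ be determined, and let $\alpha$ be a proof translation step from $\C_0$ to $\C_1$. Then $\alpha^\infty(x)$ is a proof of $\op{seq}(x)$ in $\C_1$, for every state $x$. In particular, any assignment of states $x_\pi$ to proofs $\pi$ gives a translation $\pi\mapsto\alpha^\infty(x_\pi)$ from proofs in $\C_0$ to proofs in $\C_1$.
\end{theorem}
\begin{proof}
By (S1), $\alpha^\infty(x)$ is a pre-proof of $\op{seq}(x)$. Let $\beta$ be an infinite branch, crossing the fragments of the states $x_0,x_1,\dots$. If the first alternative of (S2) holds infinitely often along $\beta$, then $\beta$ is good. Otherwise $\op{rec}(x_{n+1})$ extends $\op{rec}(x_n)$ for all large $n$. The union of these records is a record with a proof $\pi$, an infinite dialogue, and an infinite path $p$ that shares a tail with $\beta$. It suffices to show that $p$ is good.

Take visits $t_0<t_1<\cdots$ as in Lemma~\ref{lm:dialogue}. Infinitely many of them advance, since the ordinal decreases at each visit that stays. So the nodes $\nu(t_k)$, with repetitions removed, form an infinite path $\gamma$ in $\pi$. This path is good because $\pi$ is a proof. The indices $e(t_k)$ are nondecreasing. Hence, if $\gamma$ passes through infinitely many progressing premises, so does $p$, by (R1).

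Otherwise some tail of $\gamma$ has a trace $(a_0,u_0,a_1),(a_1,u_1,a_2),\dots$ with $u_0u_1\cdots\in W_0$. The position does not change between two advances. So consecutive links of this trace give their common occurrence the same value, and by (R2) the links are all hidden or all visible.

Suppose that they are hidden. Their reply paths concatenate to a reply path with word $u_0u_1\cdots$. This path is infinite because its word is. Each of its even members lies in the scope of some $t_k$, and so is one of the $t_j$. This contradicts Lemma~\ref{lm:dialogue}.

The links are therefore visible. The corresponding traces along $p$ concatenate to a trace that spells $u_0'u_1'\cdots$, where $(u_n,u_n')\in M$. This word belongs to $W_1$. In particular it is infinite, so the trace runs along a tail of $p$, and $p$ is good.
\end{proof}

\begin{remark}
In a translation step of \cite{SSZ}, the states are proofs of a local progress calculus and every open leaf is a progressing premise. Give each state a record with a single visit, whose path is just the conclusion of the fragment of that state. The first alternative of (S2) always holds, and $\varnothing$ is determined. So Theorem~\ref{th:main} contains the translation theorem of \cite[Section 3]{SSZ}.
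\end{remark}

\begin{remark}
The theorem applies to every source calculus once the duality is chosen suitably. Given $W\subseteq\Sigma^\omega$, pass to the disjoint union of $\Sigma$ and a set of new formal duals, and close $W$ under adding finite prefixes. The proofs do not change. The new condition is determined by Lemma~\ref{lm:analytic}, where $B$ is the set of words with a suffix in $\Sigma^\omega$. Thus determinacy restricts only which traces a step may cancel against each other.
\end{remark}

\section{Cut-elimination for non-wellfounded modal calculi}

We now apply Theorem~\ref{th:main} to cut-elimination. Here the duality is forced on us by negation. Fix an alphabet $\Sigma$ and a condition $W$.

\begin{definition}
A \emph{language} is a countable set of \emph{formulas} with an involution $\neg$ and a labelling $\varphi\mapsto[\varphi]\in\Sigma^*$ such that $[\neg\varphi]=\overline{[\varphi]}$. Each formula has exactly one of the shapes
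\[
\begin{array}{lccc}
\text{positive:}& p &\quad \bigvee_{i\in I}\varphi_i\quad & \Diamond\varphi\\[3pt]
\text{negative:}& \neg p &\quad \bigwedge_{i\in I}\varphi_i\quad & \Box\varphi
\end{array}
\]
where $p$ is an atom, $I\subseteq\N$, and the \emph{components} $\varphi_i$ and $\varphi$ are formulas. Negation exchanges the two shapes in each column and negates the components. The component relation need not be well-founded.
\end{definition}

A sequent is a family of formulas indexed by a finite subset of $\N$, and the indices are its occurrences.

\begin{definition}
Let $L\subseteq\{\op T,\op 4,\op C\}$. The calculus $\G_L$ has the condition $W$ and the rules
\[
\frac{}{\Gamma,p,\neg p}\,\op{Ax}\qquad
\frac{\Gamma}{\Gamma}\,\op{Rep}\qquad
\frac{\Gamma,\bigvee_{i\in I}\varphi_i,\varphi_j}{\Gamma,\bigvee_{i\in I}\varphi_i}\,{\vee}\ \ (j\in I)\qquad
\frac{\bigl(\Gamma,\bigwedge_{i\in I}\varphi_i,\varphi_j\bigr)_{j\in I}}{\Gamma,\bigwedge_{i\in I}\varphi_i}\,{\wedge}
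\]
\[
\frac{\Gamma,\Diamond\varphi,\varphi}{\Gamma,\Diamond\varphi}\,\op T\qquad\qquad
\frac{\Gamma,\Diamond\Pi,\Box\varphi,\varphi\qquad\quad \Pi,\Diamond\Pi,\varphi}{\Gamma,\Diamond\Pi,\Box\varphi}\,\Box
\]
The rule $\op T$ and the left premise of $\Box$ are present only if $\op T\in L$. The right premise of $\Box$ is called the \emph{jump}, and it contains $\Diamond\Pi$ only if $\op 4\in L$. Jumps are progressing if $\op C\in L$, and no other premise is progressing. The calculus $\G_L+\op{cut}$ also has the rule
\[
\frac{\Gamma,\varphi\qquad\Gamma,\neg\varphi}{\Gamma}\,\op{cut}.
\]
An occurrence of the conclusion is linked by $\epsilon$ to its copy in a premise. The principal formula $\psi$ is linked by $[\psi]$ to its displayed component. So is each member $\psi$ of $\Diamond\Pi$ in a jump. Cut formulas have no incoming links. Finally, occurrences in any premise may be deleted, duplicated and renamed, with links inherited. Thus weakening, contraction and exchange are built in.
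\end{definition}

The sets $\varnothing$, $\{\op4\}$, $\{\op T\}$, $\{\op T,\op4\}$, $\{\op4,\op C\}$ and $\{\op T,\op4,\op C\}$ give one-sided rules for $\op K$, $\op{K4}$, $\op{KT}$, $\op{S4}$, $\op{GL}$ and $\op{Grz}$. For all reflexive logics we use the two-premise form of $\Box$, which Savateev and Shamkanov \cite{SavSham} use for $\op{Grz}$.

\begin{example}
For the modal $\mu$-calculus, take the closed formulas in negation normal form, guarded or not. Regard $\mu X.\varphi$ as a unary disjunction and $\nu X.\varphi$ as a unary conjunction, with the unfolding as component. Let $\Sigma$ be the set of fixed point formulas, with negation as duality. Label these formulas by themselves and all others by $\epsilon$. A word is in $W$ if some $\nu$-formula occurs in it infinitely often and is a subformula of every letter that occurs infinitely often. This condition is Borel and consistent.

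For a condition that is not $\omega$-regular, take $\Sigma=\{-1,1\}$ with $\overline a=-a$, and let $w\in W$ iff $\liminf_n\frac1n\sum_{i<n}w_i>0$. This is again Borel and consistent. In both examples we may add countable conjunctions and disjunctions, and hence numerical quantifiers.
\end{example}

We now define a translation step $\alpha$ from $\G_L+\op{cut}$ to $\G_L$. It runs the input proof as a program. Occurrences that come from the end-sequent are interpreted by occurrences in the output. Those that come from a cut are interpreted by pointers to the computation on the other side of the cut.

\paragraph{States.}
A state consists of a proof $\pi$ in $\G_L+\op{cut}$, a path $S_0,\dots,S_t$ in $\G_L$, and a dialogue with visits $0,\dots,t$. Each visit stores a node of $\pi$, an \emph{environment} for that node, and the instructions of the node's program executed so far, together with their results. In one step, the last visit $t$ executes its next instruction. This \emph{emits} a single rule with conclusion $S_t$, whose premises are the open leaves of the fragment. For each premise $S_{t+1}$ it gives a successor state with one more visit, $t+1$.

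Emitted rules have exactly the displayed form, and an emitted $\Box$ takes all $\Diamond$-formulas of $S_t$ as $\Diamond\Pi$. The \emph{level} of $S_t$, and of visit $t$, is the number of jumps on the path up to $S_t$. No occurrence is lost within a level, so there we identify an occurrence with its copies.

Call $m$ a \emph{successor level} of $n$ if $m=n+1$, or if $\op4\in L$ and $m>n$. An occurrence of $\Diamond\psi$ at level $n$ has a descendant $\psi$ at each successor level $m$: follow copies up to level $m-1$ and then pass to the component. If $\op4\in L$, it also has a descendant $\Diamond\psi$ at level $m$, reached by copies alone. The traces to these descendants spell $[\Diamond\psi]$ and $\epsilon$ respectively.

\paragraph{Instructions.}
Some visits are \emph{variables}. A variable has a formula and is either \emph{open} or \emph{asked}. An asked variable has a negative formula and a \emph{request}. The request is an index $j\in I$ for $\bigwedge_{i\in I}\varphi_i$, one of the symbols $\op{here}$ and $\op{next}$ for $\Box\varphi$, and an output occurrence of $\neg p$ for $\neg p$. We write $\varphi_r$ for the component of $\varphi$ selected by a request $r$; for a modal formula this is its only component.

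Visit $t$ may execute five kinds of instruction. An \emph{enter} instruction emits a rule, which is $\op{Rep}$ unless another is named. For each premise of that rule it names a child of the current node and an environment. The visit $t+1$ is an opening, is not a variable, and starts the program of that child.

The other four instructions emit $\op{Rep}$ and make $t+1$ a variable. For $\op{fork}(\varphi)$, the visit $t+1$ is an opening and is an open variable with formula $\varphi$. The remaining three are \emph{calls} to a variable $x$ with formula $\varphi$. They make $t+1$ a reply to $x$, as follows.
\[
\begin{array}{l|l|l|c}
\text{call}&\text{requirement on }x&\text{the variable }t+1&\text{word}\\\hline
\op{ask}(x,r)&\text{open, }\varphi\text{ positive}&\text{asked, formula }\neg\varphi\text{, request }r&\epsilon\\
\op{yield}(x)&\text{open, }\varphi\text{ negative}&\text{open, formula }\neg\varphi&\epsilon\\
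\op{answer}(x)&\text{asked with }r,\ \varphi\text{ not of shape }\neg p&\text{open, formula }\neg\varphi_r&[\varphi]
\end{array}
\]
After any of these four instructions, $t+1$ takes over the node, environment and earlier results of its parent $s$. It continues the program after the instruction executed by $s$, with the variable $t+1$ as the \emph{result} of that instruction. An instruction may thus return many times or never. An $\op{ask}$ followed by an $\op{answer}$ plays the role of a principal cut reduction.

A variable created by answering the request $\op{next}$ is \emph{deferred}, and it is \emph{usable} at the successor levels of its own level. Every other variable is usable only at its own level.

\begin{lemma}\label{lm:results}
Let $x$ have formula $\varphi$.
\begin{enumerate}
\item A result $z$ of $\op{ask}(x,r)$ is open with formula $\varphi_r$. It is deferred iff $r=\op{next}$. If $\varphi$ is an atom, there is no result.
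\item A result $z$ of $\op{yield}(x)$ is asked, has formula $\varphi$, and is not deferred.
\item A result $z$ of $\op{answer}(x)$, where $x$ has request $r$, has formula $\varphi_r$ and is not deferred.
\end{enumerate}
In each case there is a reply path $x,y,z$. Its word is $[\varphi]$ in the first and third cases and $\epsilon$ in the second. A result of $\op{fork}(\varphi)$ has formula $\varphi$ or $\neg\varphi$ and is not deferred.
\end{lemma}
\begin{proof}
Let $y$ be the variable that the instruction creates. The results are the replies to $y$, together with $y$ itself in the case of $\op{fork}$. The only possible call to $y$ is $\op{answer}$ if $y$ is asked, $\op{ask}$ if it is open and positive, and $\op{yield}$ if it is open and negative. The claims can now be read off the table. In the first case the word is $\overline{[\neg\varphi]}=[\varphi]$.
\end{proof}

\paragraph{Environments.}
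An environment $\rho$ is \emph{correct} at a visit of level $n$ if all its variables lie in the scope of that visit and it gives each occurrence, with formula $\varphi$, a value of one of three types:
\begin{itemize}
\item[(a)] an occurrence of $\varphi$ in the current output sequent;
\item[(b)] a variable with formula $\varphi$ that is usable at level $n$;
\item[(c)] only if $\op4\in L$ and $\varphi$ is a $\Diamond$-formula: a pair $(x,z)$, where $x$ is a variable with formula $\varphi$ and $z$ is a result of $\op{ask}(x,\op{next})$ of level less than $n$.
\end{itemize}

\paragraph{Programs.}
The program of a node depends on its rule. We write $o$ for the principal occurrence. The notation $\op{listen}(x)$ means $x$ if $x$ is asked, and the result of $\op{yield}(x)$ otherwise. On entering a premise other than a jump, copies keep their values. Duplicates always share a value.

\begin{enumerate}
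\item \emph{Rule $\op{Rep}$.} Enter the premise.

\item \emph{Rule $\op{cut}$ on $\varphi$.} Let $z$ be the result of $\op{fork}(\varphi)$. Enter the premise whose cut formula is the formula of $z$, and give the cut formula the value $z$.

\item \emph{Rule $\vee$ with index $j$, or rule $\op T$.} Let $r$ be $j$ or $\op{here}$ respectively. If $\rho(o)$ has type (a), emit the same rule on $\rho(o)$ and enter the premise, giving the component the new output occurrence. If $\rho(o)$ has type (b), enter the premise, giving the component the result of $\op{ask}(\rho(o),r)$. If $\rho(o)=(x,z)$, enter the premise, giving the component the value $z$.

\item \emph{Rule $\wedge$.} If $\rho(o)$ has type (a), emit $\wedge$ on $\rho(o)$. In its $j$-th premise, enter the $j$-th premise of the node, giving the component the new output occurrence. Otherwise let $y=\op{listen}(\rho(o))$, with request $j$. Enter the $j$-th premise, giving the component the result of $\op{answer}(y)$.

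\item \emph{Rule $\op{Ax}$, with occurrences $o$ of $p$ and $o'$ of $\neg p$.} Let $b$ be $\rho(o')$ if this has type (a), and otherwise the request of $\op{listen}(\rho(o'))$. If $\rho(o)$ has type (a), emit $\op{Ax}$ on $\rho(o)$ and $b$. Otherwise execute $\op{ask}(\rho(o),b)$, which never returns.

\item \emph{Rule $\Box$, with principal formula $\Box\varphi$.} If $\rho(o)$ has type (b), let $y=\op{listen}(\rho(o))$. If the request of $y$ is $\op{here}$, enter the left premise, giving $\varphi$ the result of $\op{answer}(y)$. In all other cases proceed in two stages.

First go through the occurrences $q$ of $\Diamond\Pi$. If $\rho(q)$ has type (b), put $x_q=\rho(q)$ and let $z_q$ be the result of $\op{ask}(x_q,\op{next})$. If it has type (c), put $(x_q,z_q)=\rho(q)$.

Second, if $\rho(o)$ has type (a), emit $\Box$ on $\rho(o)$. In each of its premises, enter the corresponding premise of the node, giving $\varphi$ the new output occurrence. If $\rho(o)$ has type (b), enter the jump, giving $\varphi$ the result of $\op{answer}(y)$.

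In the jump, the remaining values are as follows. If $\rho(q)$ has type (a), the component and the copy of $q$ receive the two descendants of $\rho(q)$ at the current level. Otherwise the component receives $z_q$ and the copy receives $(x_q,z_q)$. The copy is present only if $\op4\in L$.
\end{enumerate}

In the initial state $x_\pi$, the sequent $S_0$ is the conclusion of $\pi$, and visit $0$ starts the program of the root with the identity environment. Let $X$ be the set of states reachable from initial states.

\begin{lemma}\label{lm:defined}
In every state of $X$ the next instruction is defined. Every call is made to a variable that meets the requirement in the table, lies in the scope of the calling visit, and is usable at its level. Every node is entered with a correct environment. If a jump is entered from a node that was entered at level $n$, this happens at a successor level of $n$.
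\end{lemma}
\begin{proof}
We use induction on the last visit, and begin by comparing levels. A reply to $x$ has the level of the calling visit, while its parent $x-1$ has the level of $x$. If $x$ is not deferred, these levels agree, because $x$ was usable. So a visit has the level of its parent, with two exceptions. One is a visit created in the jump of an emitted $\Box$. The other is a result of answering the request $\op{next}$. In both cases the new level is a successor level of the parent's level. These exceptions arise only in the second stage of program~6, and exactly when that program goes on to the jump. This proves the last claim.

It follows that all calls of a program are made at the level $n$ at which its node was entered. They are made to values of type (b) or to results of $\op{yield}$. These lie in the scope and are usable at level $n$. They meet the requirements in the table by Lemma~\ref{lm:results}, since variables with positive formulas are open. Requests have the stated forms, because each is made by a rule for the dual formula. In particular, $\op{here}$ occurs only if $\op T\in L$, so the left premise in program~6 exists when it is needed. The request read in program~5 was made at level $n$, so it is still an occurrence of the output sequent. Thus the next instruction is defined.

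It remains to check the new environments. Their variables are old values or results of the current program, so they lie in the scope. They have the right formulas by Lemma~\ref{lm:results}. A premise other than a jump is entered at level $n$, so copies keep correct values. A new value is an output occurrence, a result of level $n$ that is not deferred, or the second member $z$ of a pair. In the last case $z$ is deferred, its level is less than $n$, and $\op4\in L$. Hence $z$ is usable at level $n$.

A jump is entered at a successor level $m$ of $n$, so the required descendants of output occurrences exist. Each $z_q$ is deferred. Its level is $n$, or else it is less than $n$ and $\op4\in L$. So $z_q$ is usable at level $m$, and $(x_q,z_q)$ is a correct value when $\op4\in L$. Finally, the value of $\varphi$ is an output occurrence or a result of level $m$ that is not deferred.
\end{proof}

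\begin{lemma}\label{lm:step}
For every condition $W$, the map $\alpha$ is a proof translation step from $\G_L+\op{cut}$ to $\G_L$, where $M$ is equality.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:defined}, the visits of a state satisfy the scope requirement of Definition~\ref{df:dialogue}. We turn the state into a record. Suppose that visit $t$ starts the program of a node with environment $\rho$. Let $\nu(t)$ be that node and let $e(t)=t$. Put $f_t(a)=\rho(a)$ if this has type (a) or (b), and $f_t(a)=x$ if $\rho(a)=(x,z)$. Every other visit receives the position of its parent.

A program has at most $|\Pi|+3$ instructions for the rule $\Box$, and at most three for any other rule. Let $k(t)$ be this bound minus the number of instructions already executed in the program stored at $t$. Then every visit that does not start a program stays.

Let $t\geq1$ start a program, and let $s$ be its parent. We show that $t$ advances. Clearly $\nu(t)$ is a child of $\nu(s)$ and $e(s)\leq e(t)$. If the premise is progressing, then it is a jump and $\op C\in L$. By Lemma~\ref{lm:defined}, the output passes through a jump between $S_{e(s)}$ and $S_t$. This gives (R1).

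For (R2), consider a link $(a,u,b)$ of the premise, and let $\rho$ be the environment at $s$. There are three cases.

\emph{Case 1: $\rho(a)$ has type (a).} Then $f_t(b)$ is reached from $f_s(a)$ by copies alone if $b$ is a copy. If $b$ is a component, it is reached by copies and one component link. The formulas are those of the input link, so the trace spells $u$. The link is visible.

\emph{Case 2: $\rho(a)$ has type (b) or (c), and $b$ is a copy.} Then $u=\epsilon$ and $f_t(b)=f_s(a)$, also when the premise is a jump. The reply path of length zero shows that the link is hidden.

\emph{Case 3: $\rho(a)$ has type (b) or (c), and $b$ is a component.} Put $x=f_s(a)$ and let $\psi$ be its formula, so that $u=[\psi]$. The variable $f_t(b)$ is a result of $\op{ask}(x,r)$, of $\op{answer}(x)$, or of $\op{answer}(y)$ for a result $y$ of $\op{yield}(x)$. By Lemma~\ref{lm:results}, a reply path of length two or four with word $[\psi]$ leads from $x$ to $f_t(b)$. Its even members are $x$, possibly $y$, and $f_t(b)$. All of them lie in the scope of $t$, so the link is hidden.

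Finally, each step emits one rule of $\G_L$, appends one of its premises to the path, and adds one visit. So (S1) and the second alternative of (S2) hold.
\end{proof}

\begin{theorem}\label{th:cut}
Let $W$ be determined; for instance, let it be consistent and analytic. For every language and every $L$, the map $\pi\mapsto\alpha^\infty(x_\pi)$ sends proofs in $\G_L+\op{cut}$ to proofs of the same sequent in $\G_L$. The output up to depth $n$ depends only on the input up to depth $n$. Erasing all instances of $\op{Rep}$ from the output leaves a proof.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lm:step} and Theorem~\ref{th:main}. A rule emitted at depth $n$ depends only on the visits $0,\dots,n$, and their nodes have depth at most $n$. This gives the second claim. A path consisting of repetitions makes no progress, and its traces spell only $\epsilon$. So no branch of the output ends in such a path. The repetitions can therefore be erased, and this changes neither progress nor the words spelled by traces.
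\end{proof}

We finish by showing that the hypothesis on $W$ cannot be weakened.

\begin{theorem}\label{th:exact}
For a condition $W$, the following are equivalent.
\begin{enumerate}
\item[(i)] $W$ is determined.
\item[(ii)] For every proof translation step $\alpha$ whose source calculus has condition $W$, all trees $\alpha^\infty(x)$ are proofs.
\item[(iii)] For every language and every $L$, each sequent provable in $\G_L+\op{cut}$ is provable in $\G_L$.
\item[(iv)] For every language, the empty sequent is not provable in $\G_\varnothing+\op{cut}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{th:main} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lm:step} gives (ii)$\Rightarrow$(iii). A cut-free pre-proof of the empty sequent is an infinite sequence of repetitions, which is not a proof. So (iii) implies (iv).

Suppose that (i) fails, and take an arena with root $v_0$ in which neither player has a blocking strategy. We form a language from formulas $A_v$ for all vertices $v$, formulas $B_v$ for $v\neq v_0$, and their negations. The formula $A_v$ has label $\epsilon$ and is the disjunction of the $B_{v'}$, where $v'$ ranges over the children of $v$. The formula $B_{v'}$ is a unary disjunction with component $\neg A_{v'}$, and its label is that of the edge from $v$ to $v'$. A play $v_0,v_1,\dots$ corresponds to the sequence of components
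\[
A_{v_0},\ B_{v_1},\ \neg A_{v_1},\ \neg B_{v_2},\ A_{v_2},\ \dots,
\]
whose labels spell the word of the play for Player~0. The formulas reachable from $A_{v_0}$ form a tree under the component relation.

We prove $A_{v_0}$ by the usual exhaustive search. A \emph{task} is a conjunction, or a disjunction together with one of its components. List the tasks of the language so that each appears infinitely often, and treat the $n$-th task at depth $n$. For a disjunction, apply $\vee$ if it is present and the given component is absent. For a conjunction, apply $\wedge$ if it is present and none of its components is. In all other cases apply $\op{Rep}$. Nothing is ever deleted.

Let $H$ be the set of formulas on an infinite branch of this pre-proof. It contains $A_{v_0}$, every component of each of its disjunctions, and exactly one component of each of its conjunctions. Let Player~1 move from $v$ to $v'$ when $\neg A_v$ and $\neg B_{v'}$ belong to $H$, and arbitrarily elsewhere. In a play that follows this strategy, all the corresponding formulas lie in $H$ and Player~1 is never stuck. The strategy does not block. So some play that follows it is infinite and has its word for Player~0 in $W$. Each formula of this play after the first was introduced on the branch from the preceding one, and formulas persist. Hence the play gives a trace along the branch that spells a word in $W$. The pre-proof is therefore a proof of $A_{v_0}$.

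Exchanging the players gives a proof of $\neg A_{v_0}$. One cut now proves the empty sequent, so (iv) fails.
\end{proof}

\section{Final remarks and future work}

The corecursive method extends from local progress to trace conditions once a step records the traces that it removes. For steps that keep such records, determinacy of the condition is exactly what is needed for correctness. In the application, the only reasoning about infinite branches is that of Lemma~\ref{lm:dialogue} and Theorem~\ref{th:main}. The work specific to the calculus is a check of single steps.

Some questions remain. Theorem~\ref{th:exact} characterises conditions, and we do not claim that every correct translation admits records over its input. Our cut-elimination procedure is one deterministic strategy, whereas \cite{BDS,Saurin} treat all fair reduction sequences for their calculi. We have also not shown that it preserves regularity of proofs. Finally, Theorem~\ref{th:main} makes no assumption on the shape of sequents, so it is natural to look for translation steps for intuitionistic and linear calculi under arbitrary determined conditions.

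\end{document}
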